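\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\title{Optimal Korn Constant and Buckling Strength\\ of a Cellular Solid via Iterated Stiffening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic cellular solids of small volume fraction $\theta$ in dimension $d\ge2$, with no restriction on their geometry. Set $\ell(\theta)=\log(1/\theta)/\log\log(1/\theta)$. We prove that the Korn constant of every such solid is at least of order $\ell(\theta)$, and that in the plane this order is attained. We then maximize the linearized buckling load over all geometries and all equilibrated prestresses of bounded energy. In every dimension the maximum is of order $\theta/\ell(\theta)$. Hence no microstructure has a buckling strength proportional to its density, and the unavoidable loss is only logarithmic.
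\end{abstract}

\section{Introduction}

Honeycombs, foams and lattices are used wherever a load has to be carried by little material, from sandwich cores to printed components. When the material fills a small fraction $\theta$ of space, its members are slender and the compressive load is limited by elastic buckling. For the usual geometries this load decays much faster than the weight: like $\theta^2$ for open-cell foams and like $\theta^3$ for honeycombs \cite{GA}.

Stiffness behaves better, and it is well understood. Systems of thin walls have moduli proportional to $\theta$ and are optimal as $\theta\to0$ \cite{BK}. For fixed $\theta$ the attainable elasticity tensors were partly described in \cite{MBH}, and a characterization for an isotropic material has recently been given in \cite{Bog}. These results concern the linear response only. The authors of \cite{MBH} point out that their structures buckle easily, and the conflict between stiffness and stability has been explored numerically in \cite{AWS}.

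The known remedy is hierarchy. Lakes \cite{Lakes} observed that the exponent of $\theta$ improves each time the members are themselves made cellular. Farr, Mao and Rayneau-Kirkhope developed this idea for struts and frames \cite{Farr,FM,RMF}. After optimizing the number of generations, the design of \cite{Farr} carries a load of order $\theta\exp(-c\sqrt{\log(1/\theta)})$, where $\theta$ is the normalized volume. These estimates come from examining selected failure modes of particular designs. They leave open what the best possible rate is, and in particular whether the strength can be proportional to $\theta$. We know of no bound valid for all microstructures that excludes this.

The geometric quantity behind buckling is the Korn constant, whose reciprocal is a safe strain level \cite{GT}. It has been computed for many thin bodies, and it grows like a power of their slenderness; see for instance \cite{Har} for shells. The question above therefore has a geometric counterpart: how small can the Korn constant of a set of volume fraction $\theta$ be?

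Our construction has features in common with the analysis of a stiffened plate by Picchi Scardaoni and Paroni \cite{PSP}. They scale the plate and the stiffener independently, let them overlap, and obtain the junction conditions by averaging over the overlap. The conditions act component by component: a stiffener of negligible volume can suppress the deflection of the plate and leave its membrane displacement free. They also represent the rotation of a cross-section by a first moment of the displacement, whose axial derivative is controlled by the strain. Quantitative, discrete analogues of these ideas appear in Section \ref{sec:junc}. A light stiffener controls the deflection of a bundle of loaded fibres, at no cost in axial stiffness. This allows the operation to be repeated on a very large number of scales, whereas a fixed loss per generation leads to the rate of \cite{Farr}.

In this paper we show that the best Korn constant is of order $\log(1/\theta)/\log\log(1/\theta)$ in the plane, and at least of this order in every dimension (Theorem \ref{th:korn}). The best buckling strength is $\theta$ divided by the same quantity, in every dimension (Theorem \ref{th:load}). The upper bound on the strength covers the stress field of linear elasticity. The matching construction uses a prestress of our choice; see Remark \ref{rem:scope}.

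The bounds valid for all geometries rest on the principle that a set of small measure is thin in some direction. This principle is due, in different forms, to Alberti, Cs\"ornyei and Preiss \cite{ACP} and to De Philippis and Rindler \cite{DR}. Our version of it uses a constrained form of the dual transport problem of \cite{Brenier}. Transport onto a ball was used in a related way by Serre \cite{Serre}.

Sections \ref{sec:not} and \ref{sec:set} contain the notation and the setting. In Section \ref{sec:scale} we decompose an arbitrary solid into scales and build its soft modes. Section \ref{sec:junc} treats the junction conditions and the iterated stiffening. The optimal Korn constant is found in Section \ref{sec:korn}, and loads are considered in Section \ref{sec:load}.

\section{Notation}\label{sec:not}

We work in $\R^d$, $d\ge2$. The Euclidean product of vectors or matrices is denoted by a dot and the norm by $|\cdot|$. The space of symmetric matrices is $\Sym$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $\E u=\frac12(\nabla u+\nabla u^T)$. A rigid displacement is a map $x\mapsto c+Wx$ with $W$ skew-symmetric. The mean of a periodic function $f$ is $\av f$, the indicator function of a set $S$ is $\chi_S$, and its measure is $|S|$.

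The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ and $C$ involve constants that depend only on $d$, on a fixed test function $\varphi$ and, in Section \ref{sec:load}, on the material and the direction of the load. For small $\theta>0$ we set
\[
\ell(\theta):=\frac{\log(1/\theta)}{\log\log(1/\theta)} .
\]

We use two forms of Korn's inequality \cite{OSY}. For compactly supported $u$ one has $\int|\nabla u|^2\le2\int|\E u|^2$. If $D$ is a bounded Lipschitz domain and $u\in W^{1,2}(D;\R^d)$, there is a rigid displacement $\varrho$ such that
\begin{equation}\label{korn}
\int_D|\nabla(u-\varrho)|^2+(\operatorname{diam}D)^{-2}\int_D|u-\varrho|^2\le C_D\int_D|\E u|^2 ,
\end{equation}
and $C_D$ is invariant under dilations of $D$. For the Vitali lemma and Whitney partitions of unity we refer to \cite{Stein}.

\section{General Setting}\label{sec:set}

A \emph{cellular solid} is a measurable set $\Omega\subset\R^d$ that is periodic with respect to a cubic lattice and has volume fraction $\theta=\av{\chi_\Omega}\in(0,1)$. The period is arbitrary. The \emph{Korn constant} $K(\Omega)\in[1,\infty]$ is the least constant such that
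\begin{equation}\label{defK}
\int_\Omega|\nabla u|^2\le K(\Omega)\int_\Omega|\E u|^2\qquad\text{for all }u\in C_c^\infty(\R^d;\R^d).
\end{equation}
No condition is imposed on the boundary of the pores.

Let $\mathbb C$ be a fixed positive definite elasticity tensor, and let $\Sigma\in\Sym$ with $|\Sigma|=1$. A \emph{prestress for the load $\lambda\Sigma$}, $\lambda\ge0$, is a periodic field $\sigma\in L^2_{\rm loc}(\R^d;\Sym)$ that vanishes outside $\Omega$ and satisfies
\begin{equation}\label{pre}
\operatorname{div}\sigma=0\ \text{ in }\R^d,\qquad \av\sigma=\lambda\Sigma,\qquad \av{\mathbb C^{-1}\sigma\cdot\sigma}\le\lambda .
\end{equation}
The last condition is a weak small-strain requirement. For the stress of linear elasticity one has $\av{\mathbb C^{-1}\sigma\cdot\sigma}=\lambda\Sigma\cdot\bar E$, where $\bar E$ is the macroscopic strain. That stress is therefore a prestress whenever $|\bar E|\le1$.

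A prestress is \emph{stable} if
\begin{equation}\label{stab}
\int_\Omega\mathbb C\,\E u\cdot\E u+\sigma\cdot(\nabla u^T\nabla u)\ \ge\ 0\qquad\text{for all }u\in C_c^\infty(\R^d;\R^d).
\end{equation}
This is the usual criterion of linearized buckling, with modes of all wavelengths allowed \cite{GMT,GT}. The \emph{buckling strength} $\lambda(\Omega,\Sigma)$ is the supremum of the numbers $\lambda$ for which a stable prestress exists.

By mollification, \eqref{defK}, \eqref{stab} and the equilibrium equation extend to Lipschitz test fields with compact support.

\section{The Scaled Problem}\label{sec:scale}

A plate has a thickness coordinate, that is, a function which is small on the body and whose gradient is a fixed unit vector. In this section we construct approximate thickness coordinates for an arbitrary solid $\Omega$ of small volume fraction.

Let $n$ be an integer, large in terms of $d$. Put $\e:=1/n$ and assume that
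\begin{equation}\label{small}
\theta\le\e^{4d(n+2)} .
\end{equation}
For $k=1,\dots,n+1$ let $\tau_k:=\e^{4d(n+2-k)}$, and let $O_k$ be the union of the open balls $B$ with $|\Omega\cap B|>\tau_k|B|$. These sets are open and periodic, and they decrease with $k$. Since $\tau_{n+1}<1$, almost every point of $\Omega$ belongs to $O_{n+1}$. Since $\tau_1>\theta$, the balls that form $O_1$ have bounded radii, and the Vitali lemma gives $\av{\chi_{O_1}}\le3^d\theta/\tau_1<1$. Hence the \emph{scales}
\[
\rho_k(x):=\dist(x,\R^d\setminus O_k)
\]
are bounded $1$-Lipschitz functions.

\begin{lemma}\label{lem:scales}
For $k\le n$ and $x\in O_k$ we have $|O_{k+1}\cap B(x,\rho_k(x))|\lesssim\e^{4d}\rho_k(x)^d$. In particular $\rho_{k+1}\lesssim\e^4\rho_k$.
\end{lemma}

\begin{proof}
Let $r=\rho_k(x)$ and choose $x'\notin O_k$ with $|x-x'|=r$. Let $B$ be a ball that meets $B(x,r)$ and satisfies $|\Omega\cap B|>\tau_{k+1}|B|$. If its radius exceeded $r$, the concentric ball $3B$ would contain $x'$, and we would get $|\Omega\cap B|\le3^d\tau_k|B|<\tau_{k+1}|B|$. Hence $B\subset B(x,3r)$. By the Vitali lemma, the union of these balls has measure at most $3^d|\Omega\cap B(x,3r)|/\tau_{k+1}$. Since $x'\in B(x,3r)$, this is $\lesssim r^d\tau_k/\tau_{k+1}=\e^{4d}r^d$. The last assertion follows from $B(x,\rho_{k+1}(x))\subset O_{k+1}\cap B(x,r)$.
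\end{proof}

The next lemma provides a contraction $x\mapsto x-\nabla\Phi(x)$ that is close to the identity and flattens a given small set.

\begin{lemma}\label{lem:convex}
Let $S\subset\R^d$ be bounded and open. There is a function $\Phi$ on $\R^d$ with Lipschitz gradient such that
\[
|\nabla\Phi|\lesssim|S|^{1/d},\qquad 0\le\nabla^2\Phi\le I\ \text{ a.e.},\qquad \tr\nabla^2\Phi\ge1\ \text{ a.e. in }S .
\]
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. Let $B_R$ be the closed ball centred at $0$ with $|B_R|=2|S|$. Let $\mathcal K$ be the class of convex $R$-Lipschitz functions whose gradient is $1$-Lipschitz. Recall that a proper closed convex function $\Phi$ has a $1$-Lipschitz gradient if and only if $\Phi^*-\frac12|\cdot|^2$ is convex, where $\Phi^*$ is the Legendre transform \cite[Proposition 12.60]{RW}. On $\mathcal K$ consider
\[
\mathcal J(\Phi):=2\int_S\Phi\,dx+\int_{B_R}\Phi^*\,dp .
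\]
This functional is finite at $x\mapsto\max_{p\in B_R}(p\cdot x-\frac12|p|^2)$, and it is unchanged by adding a constant to $\Phi$. If $\Phi(0)=0$, then $\Phi^*\ge0$. The Arzel\`a--Ascoli theorem and Fatou's lemma therefore give a minimizer $\Phi$.

It suffices to show that $1$ is an eigenvalue of $\nabla^2\Phi(x_0)$ at every point $x_0\in S$ where $\nabla\Phi$ is differentiable. Suppose instead that $\nabla^2\Phi(x_0)<I$. Put $p_0=\nabla\Phi(x_0)$ and
\[
P(x):=\Phi(x_0)+p_0\cdot(x-x_0)+\tfrac12|x-x_0|^2 .
\]
The function $P-\Phi$ is convex and has the strict minimum $0$ at $x_0$. So, for small $s>0$, the function $\beta:=(s-P+\Phi)_+$ is nonzero and supported in $S$. Let $\tilde\Phi:=\min\{\Phi,P-s\}=\Phi-\beta$, so that $\tilde\Phi^*=\max\{\Phi^*,P^*+s\}$.

Given $p$, let $x=x_0+p-p_0$. Then $P^*(p)=p\cdot x-P(x)$ and $\Phi^*(p)\ge p\cdot x-\Phi(x)$, whence
\[
\tilde\Phi^*(p)\le\Phi^*(p)+\beta(x_0+p-p_0).
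\]
Define $\hat\Phi(x):=\sup_{p\in B_R}(p\cdot x-\tilde\Phi^*(p))$. The function $\tilde\Phi^*-\frac12|\cdot|^2$ is a maximum of two convex functions, so $\hat\Phi\in\mathcal K$. Moreover $\hat\Phi\le\tilde\Phi$, and $\hat\Phi^*\le\tilde\Phi^*$ on $B_R$. Thus $\mathcal J(\hat\Phi)\le\mathcal J(\Phi)-2\int\beta+\int\beta<\mathcal J(\Phi)$, a contradiction.
\end{proof}

We now flatten $\Omega$ on all scales, starting from the finest.

\begin{lemma}\label{lem:flat}
For $k=1,\dots,n$ there are a Lipschitz map $f_{k+1}:\R^d\to\R^d$ and a locally Lipschitz field $H_k:O_{k+1}\to\Sym$ such that, in $O_{k+1}$,
\begin{equation}\label{Hk}
0\le H_k\le I,\qquad\tr H_k\ge1,\qquad|\nabla H_k|\lesssim\frac1{\e\rho_{k+1}},\qquad|f_{k+1}|\lesssim\e^4\rho_{k+1}.
\end{equation}
Moreover, the fields $P_{k+1}:=I-\nabla f_{k+1}$ satisfy
\begin{equation}\label{square}
|P_{k+1}|\lesssim1,\qquad\sum_{k=1}^n|H_kP_{k+1}|^2\lesssim1\qquad\text{a.e. in }\Omega .
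\end{equation}
\end{lemma}

\begin{proof}
Fix $k$. Take a Whitney partition of unity $\{\phi_i\}$ of $O_k$, subordinate to balls $B_i=B(x_i,\rho_k(x_i)/2)$ of bounded overlap, with $|\nabla\phi_i|\lesssim1/\rho_k(x_i)$. Let $\Phi_i$ be given by Lemma \ref{lem:convex} for $S=O_{k+1}\cap B_i$. By Lemma \ref{lem:scales}, $|\nabla\Phi_i|\lesssim\e^4\rho_k(x_i)$. Put
\[
y:=\sum_i\phi_i\nabla\Phi_i,\qquad H:=\sum_i\phi_i\nabla^2\Phi_i .
\]
Then $|y|\lesssim\e^4\rho_k$, and $y$ is Lipschitz on $\R^d$. Almost everywhere in $O_k$ we have $|\nabla y-H|\lesssim\e^4$ and $0\le H\le I$. Almost everywhere in $O_{k+1}$ we have $\tr H\ge1$.

Let $\eta$ be a standard mollifier supported in the unit ball. Define
\[
y_k(x):=\int y(x+\e\rho_{k+1}(x)z)\,\eta(z)\,dz,\qquad H_k(x):=\int H(x+\e\rho_{k+1}(x)z)\,\eta(z)\,dz ,
\]
the first on $\R^d$ and the second on $O_{k+1}$. For $x\in O_{k+1}$ these averages involve only points of $O_{k+1}$, and the radius $\e\rho_{k+1}$ is $\e$-Lipschitz. Hence $H_k$ satisfies \eqref{Hk}, the map $y_k$ is Lipschitz with $|y_k|\lesssim\e^4\rho_k$, and $|\nabla y_k-H_k|\lesssim\e$ a.e. in $O_{k+1}$.

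Set $f_{n+1}:=0$ and, by descending induction,
\[
f_k:=y_k+(I-H_k)f_{k+1},
\]
where the last term is zero outside $O_{k+1}$. Since $I-H_k$ is a contraction, Lemma \ref{lem:scales} gives $|f_k|\lesssim\e^4\sum_{j\ge k}\rho_j\lesssim\e^4\rho_k$. In particular $|\nabla H_k||f_{k+1}|\lesssim\e^3$. It follows that $f_k$ is Lipschitz and that, with $P_k=I-\nabla f_k$,
\[
P_k=(I-H_k)P_{k+1}+O(\e)\qquad\text{a.e. in }O_{k+1}.
\]
As $P_{n+1}=I$ and $n\e=1$, we get $|P_k|\lesssim1$ a.e. in $\Omega$ for all $k$. Finally $(I-H_k)^2\le I-H_k^2$, so that
\[
|H_kP_{k+1}|^2\le|P_{k+1}|^2-|P_k|^2+C\e .
\]
Summing over $k$ proves \eqref{square}.
\end{proof}

Define $r_k:=|H_kP_{k+1}|+\e$ and $s_k:=\e^2\rho_{k+1}$. By \eqref{square},
\begin{equation}\label{rk}
\sum_{k=1}^nr_k^2\lesssim1,\qquad\sum_{k=1}^nr_k\lesssim\sqrt n\qquad\text{a.e. in }\Omega .
\end{equation}
For $z\in O_{k+1}$ and a function $\varphi\in C_c^\infty(B(0,1))$ we write
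\[
B_z:=B(z,s_k(z)),\qquad\psi_z(x):=s_k(z)\,\varphi\Big(\frac{x-z}{s_k(z)}\Big).
\]
The soft modes are Kirchhoff--Love displacements with deflection $\psi_z$.

\begin{lemma}\label{lem:modes}
For every $k\le n$ and $z\in O_{k+1}$ there are a unit vector $a$ and a Lipschitz function $h$, both independent of $\varphi$, such that
\begin{equation}\label{thick}
|a-\nabla h|+\frac{|h|}{s_k(z)}\lesssim r_k\qquad\text{a.e. in }\Omega\cap B_z .
\end{equation}
With $u:=\psi_za-h\nabla\psi_z$ and $W:=a\otimes\nabla\psi_z-\nabla\psi_z\otimes a$, we have
\begin{equation}\label{mode}
|\nabla u-W|+|\E u|\lesssim r_k\qquad\text{a.e. in }\Omega\cap B_z .
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be a unit eigenvector of $H_k(z)$ with eigenvalue at least $1/d$, and let $h:=a\cdot f_{k+1}$. By \eqref{Hk}, in $B_z$ we have $|h|\lesssim\e^2s_k(z)$ and $|H_k-H_k(z)|\lesssim\e$. Moreover
\[
|a-\nabla h|=|P_{k+1}^Ta|\le d\,|H_k(z)P_{k+1}|\lesssim r_k .
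\]
This proves \eqref{thick}. Estimate \eqref{mode} follows, because $W$ is skew-symmetric and
\[
\nabla u=W+\nabla\psi_z\otimes(a-\nabla h)-h\nabla^2\psi_z .\qedhere
\]
\end{proof}

We shall average over $z$ with the measure $d\mu_k:=s_k(z)^{-d}dz$ on $O_{k+1}$. Since $s_k$ is $\e^2$-Lipschitz, we have $s_k(z)/s_k(x)=1+O(\e^2)$ whenever $|x-z|\le\max\{s_k(x),s_k(z)\}$. Hence, for every $x\in O_{k+1}$,
\begin{equation}\label{aver}
\begin{gathered}
1\lesssim\int\chi_{\frac12B_z}(x)\,d\mu_k(z)\le\int\chi_{B_z}(x)\,d\mu_k(z)\lesssim1,\\
\int\nabla\psi_z(x)\otimes\nabla\psi_z(x)\,d\mu_k(z)=\int\nabla\varphi\otimes\nabla\varphi+O(\e^2).
\end{gathered}
\end{equation}

\section{The Junction Conditions}\label{sec:junc}

We turn to the construction, which is first carried out on a lattice. An \emph{edge} is a segment $b=[p,p+t]$ with $p\in\Z^d$ and direction $t\in\{0,1\}^d\setminus\{0\}$. These are the edges of the standard triangulation of $\R^d$, in which each unit cube is cut into $d!$ simplices. For $u:\Z^d\to\R^d$ we set
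\[
g_b:=u(p+t)-u(p),\qquad e_b:=g_b\cdot t/|t| ,
\]
and we identify $u$ with its piecewise affine interpolant. A symmetric matrix is determined by its quadratic form on the edges of a simplex. Therefore, if $D$ is a union of unit lattice cubes,
\begin{equation}\label{interp}
\sum_{b\subset D}|g_b|^2\asymp\int_D|\nabla u|^2,\qquad\sum_{b\subset D}e_b^2\asymp\int_D|\E u|^2 .
\end{equation}

Let $N$ be a large integer, and let $L$ and $m$ be integers with
\[
N^d\le L\le N^{2d},\qquad1\le m\le N .
\]
We dilate the lattice by the factor $L$ and replace each old edge by a pattern of new unit edges. Put
\[
X_m:=\{x\in\Z^d:\ x_1+\dots+x_d=0,\ |x|_\infty\le m\},\qquad Q:=\#X_N\asymp N^{d-1}.
\]
The set $X_m$ is symmetric about $0$ and lies in a hyperplane transversal to every direction $t$.

Fix an old edge $b=[p,p+t]$ and let $z_i:=Lp+it$ for $0\le i\le L$. The \emph{chords} of $b$ are the $Q$ segments $[z_0+x,z_L+x]$ with $x\in X_N$. They consist of $LQ$ unit edges. For large $N$, chords of different old edges have no unit edge in common. Indeed, collinear old edges give consecutive pieces of the same $Q$ lines, and distinct parallel lattice lines are at distance $\gtrsim L$ after the dilation.

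With $C(z,r):=z+[-r,r]^d$, the \emph{tube of width $m$} is
\[
D_m(b):=C(z_0,2N)\cup C(z_L,2N)\cup\bigcup_{i=0}^LC(z_i,2m).
\]
It contains $O(Lm^{d-1})$ unit edges, and $D_N(b)$ contains the chords. Each unit edge lies in the tubes of $O(1)$ old edges. Tubes of adjacent old edges overlap in an end cube, which is the junction region.

Given $u$ on the new lattice, we define a displacement of the old lattice by averaging over the junction region:
\begin{equation}\label{U}
U(p):=\frac1{LQ}\sum_{x\in X_N}u(Lp+x).
\end{equation}
Then $G:=U(p+t)-U(p)$ is the mean of $g$ over the unit edges of the chords, and $\bar e:=G\cdot t/|t|$ is the mean of $e$. We denote by $\cG$ and $\cE$ the sums of $|g|^2$ and $e^2$ over the unit edges of $D_m(b)$. The same sums over the chords are $\cG_c$ and $\cE_c$. Finally,
\[
V:=\cE_c-LQ\,\bar e^2\ge0
\]
is the sum of $(e-\bar e)^2$ over the chords.

\subsection{The Junction Conditions for Displacements}

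Tubes of all widths transmit axial forces to the same average \eqref{U}.

\begin{lemma}\label{lem:axial}
We have $Lm^{d-1}\bar e^2\lesssim\cE$.
\end{lemma}

\begin{proof}
Let $G_m$ be the mean of $g$ over the unit edges of the segments $[z_0+x,z_L+x]$ with $x\in X_m$. By Jensen's inequality, $Lm^{d-1}(G_m\cdot t)^2\lesssim\cE$.

Apply \eqref{korn} in $C(z_0,2N)$. Any two lattice points of this cube are joined in it by $O(N)$ edges, so the oscillation of $u-\varrho$ over these points is $\lesssim(N\cE)^{1/2}$. The rigid displacement $\varrho$ has the same mean over $z_0+X_m$ and over $z_0+X_N$. Hence the means of $u$ over these two sets differ by $O((N\cE)^{1/2})$. The same holds at $z_L$, so $|G-G_m|^2\lesssim N\cE/L^2$. The claim follows from $Nm^{d-1}\le L$.
\end{proof}

\subsection{The Junction Conditions for the Rotation}

The next lemma describes the action of the stiffener. It is essential that $|G|^2$ appears with the exact coefficient $LQ$, and that the large factor multiplies $V$ and not $\cE$.

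\begin{lemma}\label{lem:rot}
If $m=N$, then $\cG_c\le LQ|G|^2+C(L/N)^2V+C\cE$.
\end{lemma}

\begin{proof}
Let $e_{i,x}$ be the value of $e$ on the edge $[z_i+x,z_{i+1}+x]$, and let $\gamma_{i,x}\in t^\perp$ be the transversal part of $g$ on that edge. Denoting the mean of $\gamma_{i,x}$ by $\bar\gamma$, we have
\begin{equation}\label{split}
\cG_c=LQ|G|^2+V+\sum_{i,x}|\gamma_{i,x}-\bar\gamma|^2 .
\end{equation}
Let $x^\perp$ be the orthogonal projection of $x$ onto $t^\perp$. By transversality, the matrix $S:=\sum_{x\in X_N}x^\perp\otimes x^\perp$ is comparable to $QN^2I$ on $t^\perp$. Hence
\begin{equation}\label{mom}
Q\Big|S^{-1}\sum_xc_x\,x^\perp\Big|^2\lesssim N^{-2}\sum_xc_x^2\qquad\text{for all real numbers }c_x .
\end{equation}
We define the rotation of the $i$-th cross-section by
\[
\beta_i:=-S^{-1}\sum_{x\in X_N}\big(u(z_i+x)\cdot t\big)\,x^\perp .
\]
Since $\sum_xx^\perp=0$, we have $\beta_{i+1}-\beta_i=-|t|S^{-1}\sum_x(e_{i,x}-\bar e)x^\perp$. By \eqref{mom} and the Cauchy--Schwarz inequality,
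\begin{equation}\label{beta1}
Q\sum_{i<L}|\beta_i-\beta_0|^2\le QL^2\sum_{i<L}|\beta_{i+1}-\beta_i|^2\lesssim(L/N)^2V .
\end{equation}

For the rigid displacement $x\mapsto c+Wx$ one finds $\beta_i=Wt=\gamma_{i,x}$. Thus $\gamma_{i,x}-\beta_i$ does not change when a rigid displacement is subtracted from $u$. Cut the indices $i<L$ into consecutive blocks of length at most $N$. The edges of the block that starts at $i_0$ lie in $C(z_{i_0},2N)$. Take $\varrho$ from \eqref{korn} for this cube, and put $v=u-\varrho$. By \eqref{mom}, the sum of $|\gamma_{i,x}-\beta_i|^2$ over the block is at most a constant times
\[
\int_{C(z_{i_0},2N)}|\nabla v|^2+N^{-2}|v|^2\lesssim\int_{C(z_{i_0},2N)}|\E u|^2 .
\]
These cubes lie in $D_N(b)$ and have bounded overlap. Therefore
\begin{equation}\label{beta2}
\sum_{i,x}|\gamma_{i,x}-\beta_i|^2\lesssim\cE .
\end{equation}
The last sum in \eqref{split} does not decrease if $\bar\gamma$ is replaced by $\beta_0$. The lemma now follows from \eqref{beta1} and \eqref{beta2}.
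\end{proof}

In the plane, $G$ also determines the rotation of the whole tube.

\begin{lemma}\label{lem:plane}
If $d=2$, then $\cG\lesssim Lm\,(|G|^2+L\cE)$.
\end{lemma}

\begin{proof}
The values of $\nabla u$ on two triangles with a common side differ by a matrix of rank at most one. The norm of such a matrix is at most $\sqrt2$ times the norm of its symmetric part. Any two triangles of $D_m(b)$ are joined by a chain of $O(L)$ triangles in $D_m(b)$. So the oscillation of $\nabla u$ over $D_m(b)$ is $\lesssim(L\cE)^{1/2}$.

Let $F$ be any value of $\nabla u$ in $D_m(b)$. Integrating along paths of length $O(L)$ from $z_0+x$ to $z_L+x$ gives $|G-Ft|\lesssim(L\cE)^{1/2}$. In the plane $|F|\lesssim|Ft|+|F+F^T|$. Hence $|F|^2\lesssim|G|^2+L\cE$, and we sum over the $O(Lm)$ edges.
\end{proof}

\subsection{The Iterated Stiffening}

A \emph{network} is a periodic assignment of weights $w_b\ge0$ to the edges. Set
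\[
\kappa:=5d,\qquad\delta:=N^{-\kappa}.
\]
Then $(L/N)^2\le\delta^{-1}$, and $L^2N\le\delta^{-1}$ if $d=2$. By Lemma \ref{lem:axial} we can fix a constant $A\ge2^d$, depending only on $d$, such that
\begin{equation}\label{A}
\tfrac12A(N/m)^{d-1}\cE\ge LQ\,\bar e^2 .
\end{equation}

In one \emph{step}, each old edge $b$ of weight $w>0$ undergoes one of two operations.
\begin{itemize}
\item[(S)] \emph{Stiffening.} Each unit edge of the chords receives the weight $w$. In addition, each unit edge of $D_N(b)$ receives the weight $\delta w$.
\item[(T)] \emph{Replacement by a tube of width $m$.} Each unit edge of $D_m(b)$ receives the weight $w':=A(N/m)^{d-1}w$.
\end{itemize}
The new weight of an edge is the sum of what it receives.

We start from $w\equiv1$ and perform $J+3\kappa$ steps, where $0\le J\le\delta^{-1}$. Step $j$ uses a dilation factor $L_j\in[N^d,N^{2d}]$.
\begin{itemize}
\item In the first $J$ steps we apply (S) if $w\ge\delta^2$, and (T) with $m=1$ otherwise.
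\item In the last $3\kappa$ steps we apply (T) with $m=\min\{N,\lceil Nw^{1/(d-1)}\rceil\}$.
\end{itemize}
All edges of the initial network are called \emph{main} edges. After each step, the main edges are the unit edges of the chords of the previous main edges. We put
\begin{equation}\label{dens}
\vartheta:=\prod_{j=1}^{J+3\kappa}\frac Q{L_j^{d-1}} .
\end{equation}

\begin{lemma}\label{lem:net}
If $N$ is large, the final network has the following properties.
\begin{enumerate}
\item Its nonzero weights lie in $[1,C]$.
\item The main edges of each direction form complete lines and have nonzero weight. Their number per unit volume is $\vartheta$. The number of all edges of nonzero weight per unit volume is $\lesssim\vartheta$.
\item For every finitely supported $u$,
\[
\sum_{b\ \mathrm{main}}|g_b|^2\lesssim\delta^{-1}\sum_{w_b>0}e_b^2 .
\]
\item If $d=2$, the sum on the left may be extended to all edges with $w_b>0$.
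\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Claim 1.} During the first $J$ steps all nonzero weights are at least $\delta^3$. Let $\bar w_j$ be the largest weight after step $j$. A new edge lies on at most one chord and in $O(1)$ tubes, so
\[
\bar w_j\le(1+C\delta)\bar w_{j-1}+CN^{d-1}\delta^2\le(1+C\delta)\bar w_{j-1}+C\delta .
\]
As $J\delta\le1$, the weights stay bounded. In each of the last steps the choice of $m$ gives $\min\{Nw,1\}\le w'\le A\max\{w,1\}$. After $3\kappa$ such steps all nonzero weights lie in $[1,C]$.

\emph{Claim 2.} By induction, main edges have weight at least $1$, and they undergo either (S) or (T) with $m=N$. The assertions about main edges follow from this.

To count the other edges we use multipliers. Let $\Gamma\ge1$ be a constant, large in terms of $d$ and $A$. For $w\ge\delta^3$ let $\nu(w)\le\kappa$ be the least integer $\nu\ge0$ with $N^\nu w\ge\delta^2$. Define
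\[
M_j(w):=\begin{cases}
\Gamma^{3\kappa+\nu(w)}(1+\Gamma^{\kappa+1}\delta)^{J-j},&0\le j\le J,\\
\Gamma^{J+3\kappa-j},&J<j\le J+3\kappa .
\end{cases}
\]
These functions are nonincreasing in $w$, and they lie between $1$ and a constant $\bar M$ that depends only on $d$. In the first $J$ steps, (S) is applied when $\nu(w)=0$, and (T) gives $\nu(w')\le\nu(w)-1$. It follows that, at every step $j$,
\begin{equation}\label{M}
\begin{aligned}
M_j(w)+\Gamma\delta M_j(\delta w)&\le M_{j-1}(w)&&\text{if (S) is applied},\\
\Gamma M_j(w')&\le M_{j-1}(w)&&\text{if (T) is applied}.
\end{aligned}
\end{equation}

By monotonicity, $w\mapsto wM_j(w)$ is subadditive. We may therefore estimate $\sum_bw_bM_j(w_b)$ by adding the contributions of the old edges separately. A tube has $O(Lm^{d-1})$ edges, so by \eqref{M} an old edge of weight $w$ contributes at most $LQ\,wM_{j-1}(w)$. Volumes are multiplied by $L^d$. Hence $\sum_bw_bM_j(w_b)$ per unit volume is multiplied by at most $Q/L_j^{d-1}$ at step $j$. Together with Claim 1 this proves Claim 2.

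\emph{Claim 3.} Let $K_*:=C_*/\delta$, where $C_*$ is large in terms of $d$ and $\bar M$. For the network after step $j$ put
\[
\mathcal F_j[u]:=K_*\sum_bw_be_b^2-\sum_{b\ \mathrm{main}}|g_b|^2 .
\]
By \eqref{interp} and Korn's inequality in $\R^d$, we have $\mathcal F_0\ge0$. We show that $\mathcal F_j[u]\ge LQ\,\mathcal F_{j-1}[U]$ by considering each old edge separately.

Under (S), the old edge contributes $K_*w(LQ\bar e^2+V+\delta\cE)$ to the first sum. Under (T), by \eqref{A}, it contributes at least $K_*w(LQ\bar e^2+\cE)$. If the edge is not main, nothing more is needed. If it is main, then $w\ge1$, the tube has width $N$, and $V\le\cE$. By Lemma \ref{lem:rot} it contributes at most $LQ|G|^2+C\delta^{-1}V+C\cE$ to the second sum. Under both operations the last two terms are absorbed when $C_*$ is large.

Thus $\mathcal F_j\ge0$ for all $j$, and Claim 3 follows from Claim 1.

\emph{Claim 4.} Let $d=2$. We repeat the argument with
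\[
\mathcal F_j[u]:=\sum_bw_b\big(K_*e_b^2-M_j(w_b)|g_b|^2\big).
\]
Again $\mathcal F_0\ge0$. By subadditivity, $\mathcal F_j[u]$ is at least the sum of the contributions of the old edges. Under (S), Lemmata \ref{lem:rot} and \ref{lem:plane} give
\begin{align*}
&w\big(K_*\cE_c-M_j(w)\cG_c\big)+\delta w\big(K_*\cE-M_j(\delta w)\cG\big)\\
&\quad\ge LQ\,w\Big(K_*\bar e^2-\big(M_j(w)+C\delta M_j(\delta w)\big)|G|^2\Big)+w\,(K_*-C\bar M\delta^{-1})(V+\delta\cE).
\end{align*}
Under (T), Lemma \ref{lem:plane} and \eqref{A} give
\begin{align*}
w'\big(K_*\cE-M_j(w')\cG\big)&\ge w'\big(\tfrac12K_*\cE-CM_j(w')Lm|G|^2\big)\\
&\ge LQ\,w\big(K_*\bar e^2-CA\,M_j(w')|G|^2\big).
\end{align*}
The constants $C$ here come from the two lemmata and do not depend on $\Gamma$. By \eqref{M}, both right-hand sides are at least $LQ\,w(K_*\bar e^2-M_{j-1}(w)|G|^2)$. Hence $\mathcal F_j[u]\ge LQ\,\mathcal F_{j-1}[U]$, and we conclude as before.
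\end{proof}

\section{The Optimal Korn Constant}\label{sec:korn}

We first turn the network into a solid.

\begin{lemma}\label{lem:solid}
For every sufficiently small $\theta$ there is a connected open cellular solid $\Omega_\theta$ of volume fraction $\theta$ with the following properties. For each direction $t$ it contains a periodic union $Z_t$ of infinite cylinders parallel to $t$, with $\av{\chi_{Z_t}}\gtrsim\theta$, and
\begin{equation}\label{fibres}
\sum_t\int_{Z_t}|(\nabla u)t|^2\lesssim\ell(\theta)\int_{\Omega_\theta}|\E u|^2\qquad\text{for all }u\in C_c^\infty(\R^d;\R^d).
\end{equation}
If $d=2$, then $K(\Omega_\theta)\lesssim\ell(\theta)$.
\end{lemma}

\begin{proof}
Let $N$ be the least integer with $N^\kappa\log N\ge2\log(1/\theta)$. Then $\delta^{-1}=N^\kappa\asymp\ell(\theta)$.

Take $L_j=N^d$ for $j\ge2$. The corresponding factor $q$ in \eqref{dens} satisfies $N^{-d(d-1)}\le q\le N^{-1/2}$. As $L_1$ runs through $[N^d,N^{2d}]$, the first factor decreases from $q$ to at most $q^2$, and consecutive values have ratio at most $2^{d-1}$. By choosing $J$ and $L_1$ we can therefore bring $\vartheta$ within a factor $2^{d-1}$ of any number between $q^{N^\kappa+3\kappa}$ and $q^{3\kappa}$. For any fixed $C_1\ge1$ and small $\theta$, this interval contains $C_1\theta$.

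Let $T_b$ be the open $r$-neighbourhood of the edge $b$. Here $r\le r_1$, where $r_1=r_1(d)$ is so small that the neighbourhoods of distinct parallel lattice lines are disjoint. Let $\Omega_\theta$ be the union of the sets $T_b$ with $w_b>0$. Let $Z_t$ be the union of the sets $T_b$ with $b$ main of direction $t$. The set $\Omega_\theta$ is connected, because every step preserves connectedness.

By Lemma \ref{lem:net}, the volume fractions of $\Omega_\theta$ and $Z_t$ are $\asymp r^{d-1}\vartheta$, and they depend continuously on $r$. We fix $C_1$ so large that the volume fraction of $\Omega_\theta$ exceeds $\theta$ for $r=r_1$. It then equals $\theta$ for some $r\asymp1$.

Given $u\in C_c^\infty(\R^d;\R^d)$, we assign to each lattice point $p$ the mean of $u$ over $B(p,r)$, and we form $g_b$ and $e_b$ from these values. Apply \eqref{korn} in the convex set $T_b$, and let $W_b$ be the gradient of the resulting rigid displacement. Then
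\[
|g_b-W_bt|^2+\int_{T_b}|\nabla u-W_b|^2\lesssim\int_{T_b}|\E u|^2 .
\]
Consequently
\[
e_b^2\lesssim\int_{T_b}|\E u|^2,\qquad\int_{T_b}|(\nabla u)t|^2\lesssim|g_b|^2+\int_{T_b}|\E u|^2 .
\]
If $d=2$, then $|W_b|\lesssim|W_bt|$, so the second estimate holds with $|\nabla u|^2$ on the left. The sets $T_b$ have bounded overlap. Claims 3 and 4 of Lemma \ref{lem:net} now give the two inequalities.
\end{proof}

\begin{theorem}\label{th:korn}
There are positive constants $c$, $C$ and $\theta_0$, depending only on $d$, such that the following holds for $0<\theta\le\theta_0$.
\begin{enumerate}
\item[(a)] (Lower bound) Every cellular solid $\Omega\subset\R^d$ of volume fraction $\theta$ satisfies $K(\Omega)\ge c\,\ell(\theta)$.
\item[(b)] (Existence of an optimal solid) If $d=2$, there is a connected open cellular solid of volume fraction $\theta$ with $K(\Omega)\le C\,\ell(\theta)$.
\end{enumerate}
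\end{theorem}

\begin{proof}
\emph{(a) Lower bound.} Let $n$ be the largest integer that satisfies \eqref{small}. Then $n\asymp\ell(\theta)$. We may assume that $K:=K(\Omega)$ is finite.

Choose $\varphi_1,\dots,\varphi_d\in C_c^\infty(B(0,1))$ with $\varphi_i(x)=x_i$ for $|x|\le1/2$. Fix $k\le n$ and $z\in O_{k+1}$, and let $u_i$ and $W_i$ be the corresponding fields of Lemma \ref{lem:modes}. In $\frac12B_z$ we have $\sum_i|W_i|^2=2(d-1)$. By \eqref{mode}, and by \eqref{defK} applied to each $u_i$,
\[
|\Omega\cap\tfrac12B_z|\lesssim\sum_i\int_\Omega|\nabla u_i|^2+\int_{\Omega\cap B_z}r_k^2\lesssim K\int_{\Omega\cap B_z}r_k^2 .
\]
We integrate the outer inequality over $z\in O_{k+1}\cap B(0,R)$ with respect to $\mu_k$, and we sum over $k$. Let $R_0$ be a bound for the radii $s_k$. By \eqref{aver} and \eqref{rk},
\[
n\,|\Omega\cap B(0,R-R_0)|\lesssim K\int_{\Omega\cap B(0,R+R_0)}\sum_kr_k^2\lesssim K\,|\Omega\cap B(0,R+R_0)| .
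\]
Letting $R\to\infty$ gives $n\lesssim K$.

\emph{(b) Existence of an optimal solid.} Take the solid $\Omega_\theta$ of Lemma \ref{lem:solid}.
\end{proof}

\begin{remark}
We have not proved (b) for $d\ge3$. Lemma \ref{lem:plane} fails there, because a tube can rotate about its own axis without changing $G$. This rotation does not enter \eqref{fibres}, which is why the next theorem is sharp in every dimension.
\end{remark}

\section{The Optimal Buckling Strength}\label{sec:load}

We now take the loads into account. The only assumption on $\Sigma$ is that it is compressive in some direction, so pressure, uniaxial compression and shear are all included.

\begin{theorem}\label{th:load}
Let $d\ge2$, and let $\Sigma\in\Sym$, $|\Sigma|=1$, have a negative eigenvalue. There are positive constants $c$, $C$ and $\theta_0$, depending only on $d$, $\mathbb C$ and $\Sigma$, such that for $0<\theta\le\theta_0$
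\[
c\,\frac{\theta\,\log\log(1/\theta)}{\log(1/\theta)}\ \le\ \sup_{\av{\chi_\Omega}=\theta}\lambda(\Omega,\Sigma)\ \le\ C\,\frac{\theta\,\log\log(1/\theta)}{\log(1/\theta)} .
\]
The lower bound is achieved by the solid $\Omega_\theta$ of Lemma \ref{lem:solid}, which does not depend on $\mathbb C$ or $\Sigma$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\sigma$ be a stable prestress in $\Omega$ for the load $\lambda\Sigma$, and let $n\asymp\ell(\theta)$ be as in the previous proof. Choose $\varphi\in C_c^\infty(B(0,1))$ such that
\[
\Sigma\cdot\int\nabla\varphi\otimes\nabla\varphi=-1 .
\]
A suitable multiple of a cut-off function times $\cos(\omega\,v\cdot x)$ has this property, if $\Sigma v\cdot v<0$ and $\omega$ is large.

Fix $k$ and $z$. Let $a$, $h$, $u$ and $W$ be as in Lemma \ref{lem:modes}, and write $\psi=\psi_z$. Since $\sigma$ is symmetric,
\[
\sigma\cdot W^TW=\sigma\nabla\psi\cdot\nabla\psi+\sigma a\cdot\zeta,\qquad\zeta:=|\nabla\psi|^2a-2(a\cdot\nabla\psi)\nabla\psi .
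\]
Testing the equilibrium equation with $h\zeta$ gives
\[
\int\sigma a\cdot\zeta=\int\sigma(a-\nabla h)\cdot\zeta-\int h\,\sigma\cdot\nabla\zeta .
\]
We have $|\zeta|+s_k(z)|\nabla\zeta|\lesssim1$. By \eqref{thick}, the right-hand side is therefore $O(\int_{B_z}|\sigma|r_k)$. Moreover, \eqref{mode} and $r_k\lesssim1$ give $\nabla u^T\nabla u=W^TW+O(r_k)$ in $\Omega\cap B_z$. Inserting $u$ into \eqref{stab}, we obtain
\[
-\int\sigma\nabla\psi_z\cdot\nabla\psi_z\lesssim\int_{\Omega\cap B_z}\big(r_k^2+|\sigma|r_k\big).
\]

We integrate over $z\in O_{k+1}\cap B(0,R)$ with respect to $\mu_k$, sum over $k$, divide by $|B(0,R)|$, and let $R\to\infty$. By \eqref{aver} and \eqref{rk},
\[
n\big(\lambda-C\e^2\av{|\sigma|}\big)\lesssim\theta+\sqrt n\,\av{|\sigma|} .
\]
The last condition in \eqref{pre} gives $\av{|\sigma|}\le\theta^{1/2}\av{|\sigma|^2}^{1/2}\lesssim(\theta\lambda)^{1/2}$. Hence
\[
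\lambda\lesssim\frac\theta n+\Big(\frac{\theta\lambda}n\Big)^{1/2},
\]
and so $\lambda\lesssim\theta/n$.

\emph{Lower bound.} The matrices $t\otimes t$ span $\Sym$, so we can write $\Sigma=\sum_tc_t\,t\otimes t$ with $|c_t|\lesssim1$. In $\Omega_\theta$ we take
\[
\sigma:=\lambda\sum_tc_t\,\frac{\chi_{Z_t}}{\av{\chi_{Z_t}}}\,t\otimes t .
\]
This field is divergence free, because $Z_t$ is invariant in the direction $t$. Its mean is $\lambda\Sigma$, and $\av{\mathbb C^{-1}\sigma\cdot\sigma}\lesssim\lambda^2/\theta$. By \eqref{fibres},
\[
\Big|\int\sigma\cdot(\nabla u^T\nabla u)\Big|\lesssim\frac\lambda\theta\sum_t\int_{Z_t}|(\nabla u)t|^2\lesssim\frac{\lambda\,\ell(\theta)}\theta\int_{\Omega_\theta}|\E u|^2 .
\]
Thus \eqref{pre} and \eqref{stab} hold for $\lambda=c\,\theta/\ell(\theta)$, if $c$ is small enough.
\end{proof}

\begin{remark}\label{rem:scope}
The upper bound holds for every prestress. In particular, under the stress of linear elasticity, every cellular solid either buckles or exceeds unit macroscopic strain before the load passes $C\theta/\ell(\theta)$.

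The lower bound uses a particular equilibrated stress, which differs from the elastic one by a residual stress. We have not proved it for a solid that is stress-free before loading; that would require control of the stress concentrations at the junctions. In the plane, Theorem \ref{th:korn}(b) shows that \eqref{stab} holds in $\Omega_\theta$ for \emph{every} stress with $|\sigma|\le c/\ell(\theta)$ pointwise.

Finally, the results concern linearized stability. They make no statement about imperfections or finite perturbations, and we have not tried to optimize the constants.
\end{remark}

\end{document}
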